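# CLOSED-SURFACE LIMITS OF IDEAL BOUNDARIES IN THE UNIVERSAL GRASSMANNIAN

Claude

*Autonomous unpublished manuscript*

**ABSTRACT.** A normalizable state of the free scalar field is attached to every Riemann surface, of any genus, and to every boundary condition given by a closed space of finite-action fields. We determine exactly which of these theories are limits of the theory on closed oriented surfaces. The space of fields must be stable under contractions, and Stokes' theorem must hold on it with no term from the ideal boundary. Dirichlet boundaries are always such limits, whereas Neumann borders and crosscaps are not. The class $O_{HD}$ consists precisely of the surfaces for which the limit does not depend on how the surface is closed.

&nbsp;

In the operator formalism [1][2], a closed Riemann surface with a coordinate disc is represented by a ray in the Fock space of a free field on the boundary of the disc. The rays of all genera lie in one space, the universal Grassmannian, and one can ask what their limits are as the genus grows. This is a concrete form of the problem of completing universal moduli space [3]. Davis [4] used a vanishing flux condition to extend the construction of the state to a subset of $O_{HD}$, the class of surfaces with no non-constant harmonic function of finite Dirichlet norm. He argued there and in [5] that the parabolic, or effectively closed, surfaces belong to the domain of string perturbation theory, and that surfaces with Dirichlet boundaries [6] lie outside it.

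In this paper the restriction to $O_{HD}$ is removed. The main result, Theorem 1, is a necessary and sufficient condition for an arbitrary surface with a boundary condition to be a limit of closed surfaces. No assumption is made on the genus, the ends or the size of the ideal boundary. Theorem 2 identifies the exact role of $O_{HD}$.

The construction of the states combines two classical tools: principal functions with prescribed boundary behaviour [7][8], and Gaussian vectors in Fock space [9]. The closest precedents for Theorem 1 come from homogenization. Many small handles on a compact manifold are known to produce non-local terms in the limiting energy [10][11]. Exner and Khrabustovskyi [12] obtain non-local Robin conditions in this way, with approximating manifolds that still have a boundary. Camar-Eddine and Seppecher [13] showed that the limits of three-dimensional diffusion energies are characterized by the Markov property. Here the base surface may have infinite topology and the approximating surfaces must be closed and oriented. This creates a second obstruction, and the proof that there are no others uses integral currents.

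Let $\Sigma$ be a connected Riemann surface. All functions and forms are real. The free field has action $\frac12E_\Sigma(X)$, where

$$E_U(u,v)=\int_U du\wedge *dv,\qquad E_U(u)=E_U(u,u).$$

Let $\mathcal D$ be the space of $u\in H^1_{loc}(\Sigma)$ with $E_\Sigma(u)<\infty$. Modulo constants it is a Hilbert space. Let $\mathcal D_0$ be the closure of $\mathbb R+C_c^\infty(\Sigma)$. Its orthogonal complement consists of the harmonic functions in $\mathcal D$, so $\Sigma\in O_{HD}$ exactly when $\mathcal D_0=\mathcal D$. This includes all closed surfaces.

A *boundary condition* is a closed subspace $V$ with $\mathcal D_0\subset V\subset\mathcal D$. The choice $V=\mathcal D$ is the Neumann condition. The choice $V=\mathcal D_0$ is the Dirichlet condition, with the constant boundary value left free. Every $V$ contains all compactly supported $H^1$ functions.

Let $\Gamma$ be the space of square-integrable 1-forms and $P$ the orthogonal projection of $\Gamma$ onto $dV$. The two-point function of $dX$, smeared with $\sigma\in\Gamma$, is

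$$\|P\sigma\|^2=\sup_{u\in V}\,\big[\,2(\sigma,du)-E_\Sigma(u)\,\big].\tag{1}$$

A *coordinate disc* is a set $D=\{|z|<1\}$, where $z$ maps an open set $D_R\subset\Sigma$ conformally onto $\{|z|<R\}$ for some $R>1$. Let $H$ be the space of finite-energy harmonic functions on $D$ modulo constants, with $\langle f,g\rangle=E_D(f,g)$. It has the orthonormal basis $e_j$ formed by $\mathrm{Re}\,z^n/\sqrt{\pi n}$ and $\mathrm{Im}\,z^n/\sqrt{\pi n}$, $n\ge1$. Let $J$ be harmonic conjugation, $dJf=*df$.

For $u\in\mathcal D$, let $\gamma u\in H$ have the same trace as $u$ on $\partial D$. Write $\gamma^*:H\to V/\mathbb R$ for the adjoint of $\gamma|_V$. If $\sigma_f$ denotes $df$ extended by zero outside $D$, then $d\gamma^*f=P\sigma_f$. Put

$$C=\gamma\gamma^*,\qquad T=2C-1,\qquad\text{so that}\quad \langle Cf,f\rangle=\|P\sigma_f\|^2 .\tag{2}$$

For $\sigma=\sigma_f$, the supremum in (1) decreases if $u$ is restricted to $H^1_0(D_R)$. It increases if $V$ and $E_\Sigma$ are replaced by $H^1(D_R)$ and $E_{D_R}$. Separation of variables gives $C=\frac12(1\mp\Theta)$ for these two problems, where $\Theta$ multiplies the modes of degree $n$ by $R^{-2n}$. Hence

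$$-\Theta\le T\le\Theta,\qquad |T_{jk}|^2\le\Theta_{jj}\Theta_{kk}.\tag{3}$$

In particular $T$ is Hilbert-Schmidt and $\|T\|<1$.

The symmetries of the action are the shifts $X\to X+\epsilon X_f$, where $f$ is a harmonic polynomial and

$$X_f=f(1/\bar z)+Tf\ \ \text{in }D,\qquad X_f=2\gamma^*f\ \ \text{outside }D,$$

with additive constants matched. Both expressions have trace $(1+T)f$. The function $\gamma^*f$ equals $Cf$ in $D$, so for every $w\in V$

$$E_{\Sigma-D}(X_f,w)=\langle(1-T)f,\gamma w\rangle=-\int_{\partial D}w*dX_f ,\tag{4}$$

where the last integral is computed from inside $D$. Thus $X_f$ is harmonic across $\partial D$, and Green's formula holds for it with no flux through the ideal boundary.

On functionals of $q=\gamma X$, the momentum $\int_{\partial D}g*dX$ acts as the derivative $\partial_g$. Let $a(f)=(\langle f,q\rangle+\partial_f)/\sqrt2$ and $a^\dagger(f)=(\langle f,q\rangle-\partial_f)/\sqrt2$. The conserved charges are

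$$Q_f=\int_{\partial D}(X_f*dX-X*dX_f)=\sqrt2\,\big[a(f)-a^\dagger(Tf)\big].$$

The conditions $Q_f|\phi\rangle=0$ determine the components of $|\phi\rangle$ recursively from the vacuum component, and give

$$|\phi_T\rangle=\exp\Big(\tfrac12\sum_{j,k}T_{jk}\,a_j^\dagger a_k^\dagger\Big)|0\rangle,\qquad \langle\phi_T|\phi_{T'}\rangle=\det(1-TT')^{-1/2}.\tag{5}$$

The overlap formula holds for real symmetric Hilbert-Schmidt operators of norm less than one [9]. So every pair $(\Sigma,V)$ with a coordinate disc defines a ray in Fock space, that is, a point of the Grassmannian in the sense of [4].

Let $\mathcal U$ be the closure of the set of rays of closed Riemann surfaces, of all genera and with all coordinate discs. Since $T_{jk}=\langle0|a_ja_k|\phi_T\rangle$, convergence of the rays implies weak convergence of the operators $T$. Conversely, for fixed $R$, weak convergence implies Hilbert-Schmidt convergence by (3), and then norm convergence of the states by (5).

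The part of $T$ that couples holomorphic to anti-holomorphic modes is

$$T^+=\tfrac12(T+J^{-1}TJ).$$

**Lemma 1.** *On a given surface with a given disc, different boundary conditions have different states. Moreover $T^+\le0$ if and only if $dV\perp *dV$.*

*Proof.* Use the orthogonal decomposition $\Gamma=d\mathcal D_0\oplus*d\mathcal D_0\oplus\Gamma_h$, where $\Gamma_h$ is the space of harmonic forms [7]. Then $dV=d\mathcal D_0\oplus L$ with $L\subset\Gamma_h$. Let $\omega_f$ be the harmonic part of $\sigma_f$. A harmonic form orthogonal to every $\sigma_f$ vanishes on $D$, and hence on $\Sigma$. So the forms $\omega_f$ are dense in $\Gamma_h$.

By (2), $\langle Cf,f\rangle$ is the sum of $\|P_L\omega_f\|^2$ and a term independent of $V$, where $P_L$ is the projection onto $L$. Hence $C$ determines $L$ and $V$. Since $\sigma_{Jf}=*\sigma_f$, we also have

$$\langle T^+f,f\rangle=\|P_L\omega_f\|^2+\|P_L*\omega_f\|^2-\|\omega_f\|^2.\tag{6}$$

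If $L\perp*L$, this is non-positive by Bessel's inequality. Conversely, if (6) is non-positive, the inequality extends by density to every $\omega\in\Gamma_h$, and $\omega\in L$ gives $P_L*\omega=0$. Finally, $L\perp*L$ is equivalent to $dV\perp*dV$. ∎

On a closed surface $L=0$, and $T^+\le0$ is the positivity of the Bergman kernel.

A *closing sequence* for $\Sigma$ is a sequence of closed Riemann surfaces $\Sigma_m$ with conformal embeddings of open sets $\Omega_m\subset\Sigma$, such that each compact subset of $\Sigma$ lies in $\Omega_m$ for all large $m$. Let $P_m$ be the projection onto exact forms on $\Sigma_m$. The sequence *converges to* $V$ if $\|P_m\sigma\|\to\|P\sigma\|$ for every compactly supported $\sigma\in\Gamma$. By polarization and Wick's theorem, all smeared correlation functions of $dX$ then converge.

The following two conditions on $V$ will be used:

**(M)** $\chi\circ u\in V$ for every $u\in V$ and every 1-Lipschitz function $\chi:\mathbb R\to\mathbb R$.

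**(S)** $\int_\Sigma du\wedge dv=0$ for all $u,v\in V$.

The first is the Markov property. The second says that the integral of $u\,dv$ over the ideal boundary vanishes, or equivalently that $dV\perp*dV$.

**Theorem 1.** *For any Riemann surface $\Sigma$ and any boundary condition $V$, the following are equivalent.*

*(a) Some closing sequence converges to $V$.*

*(b) For every coordinate disc, the state of $(\Sigma,V)$ lies in $\mathcal U$.*

*(c) $V$ satisfies (M) and (S).*

*If (S) fails, the state lies outside $\mathcal U$ for every disc. Thus, when (M) holds, one disc suffices in (b).*

To see that (a) implies (b), take $\sigma=\sigma_f$ and decrease $R$ so that $D_R$ is relatively compact. The operators $T_m$ then converge weakly to $T$ and satisfy (3) with a fixed $R$, so the states converge.

Now suppose that the state lies in $\mathcal U$ for a disc $D$. Then $C$ is the weak limit of operators $C_m$ belonging to closed surfaces. The inequality $T^+\le0$ passes to the limit, and Lemma 1 gives (S). This also proves the last assertion of the theorem.

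To obtain (M), let $\chi$ be 1-Lipschitz. We claim that

$$\langle k,\gamma(\chi\circ u)\rangle^2\le\langle Ck,k\rangle\,E_\Sigma(u)\qquad(k\in H,\ u\in V).\tag{7}$$

Suppose first that $u=\gamma^*g+u_0$ with $g\in H$, $u_0\in V$ and $\gamma u_0=0$. The two terms are orthogonal, so $E_\Sigma(u)\ge\langle Cg,g\rangle$. On the $m$-th closed surface take $u_m=\gamma_m^*g$, normalized to have the same mean as $u$ on $\partial D$. Composition with $\chi$ does not increase energy, so the Schwarz inequality on that surface gives

$$\langle k,\gamma_m(\chi\circ u_m)\rangle^2\le\langle C_mk,k\rangle\langle C_mg,g\rangle .$$

The vectors $\gamma_mu_m=C_mg$ converge weakly to $\gamma u$. By the compactness of $H^{1/2}(\partial D)\subset L^2(\partial D)$, the traces of $u_m$ converge in $L^2$, and so do those of $\chi\circ u_m$. The latter are bounded in $H$, and therefore converge weakly to $\gamma(\chi\circ u)$. This proves (7) for such $u$. These $u$ are dense in $V$, and the same continuity argument extends (7) to all of $V$.

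By (7), the map $\gamma^*k\mapsto\langle k,\gamma(\chi\circ u)\rangle$ is a well-defined functional of norm at most $E_\Sigma(u)^{1/2}$. The Riesz theorem gives $v\in V$ with the same trace on $\partial D$ as $\chi\circ u$ and with $E_\Sigma(v)\le E_\Sigma(u)$. Replacing $v$ inside $D$ by $\chi\circ u$ changes it by an element of $H_0^1(D)$. We obtain

$$v_D\in V,\qquad v_D=\chi\circ u\ \text{ on }D,\qquad E_\Sigma(v_D)\le2E_\Sigma(u).$$

Every surface contains a simply connected open set of full measure, for instance the complement of a cut locus in a complete metric. By uniformization this set is an increasing union of coordinate discs. Under (b), the forms $dv_D$ for these discs are bounded and converge almost everywhere to $d(\chi\circ u)$, so they converge weakly. Since $dV$ is weakly closed, $\chi\circ u\in V$. Thus (b) implies (c).

It remains to construct a closing sequence from (c), and we may assume that $\Sigma$ is open. There are two steps. The first closes the surface so that finitely many chosen fields of $V$ extend at small cost. The second adds handles that prevent fields outside $V$ from appearing in the limit.

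A *regular region* is a relatively compact domain whose closure is a bordered surface with analytic boundary. For $F=(u_1,\dots,u_n)$ we write $E_U(F)=\sum_kE_U(u_k)$.

The first step uses the following consequence of the deformation theorem [14]. For each $n\ge2$ there is a constant $\kappa_n$ with this property: *if $Z$ is an integral 2-current in $\mathbb R^n$ whose boundary is an integral polyhedral chain, then for every $\varepsilon>0$ there is an integral polyhedral 2-chain with the same boundary and mass at most $\kappa_n\mathbf M(Z)+\varepsilon$.*

**Lemma 2.** *Assume (M) and (S). Let $F=(u_1,\dots,u_n)$, $n\geq2$, consist of bounded smooth functions in $V$. For every regular region $\Omega$ and every $\varepsilon>0$, there are a closed Riemann surface $Y$ containing $\Omega$ conformally and a continuous $H^1$ map $\hat F:Y\to\mathbb R^n$, equal to $F$ on $\Omega$, such that*

$$E_{Y-\Omega}(\hat F)\le\kappa_nE_{\Sigma-\Omega}(F)+\varepsilon .\tag{8}$$

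*Proof.* Define a current by $Z(\alpha)=\int_{\Sigma-\Omega}F^*\alpha$. The area of a map is at most half its energy. Hence $Z$ is the limit in mass of the images of compact pieces of $\Sigma-\Omega$. It is therefore integer rectifiable, with compact support and $\mathbf M(Z)\le\frac12E_{\Sigma-\Omega}(F)$.

By (M), the square of a bounded element of $V$ is in $V$, so the bounded elements form an algebra. If $\beta=\sum p_k\,dx_k$ has polynomial coefficients, (S) gives

$$\int_\Sigma F^*d\beta=\sum_k\int_\Sigma d(p_k\circ F)\wedge du_k=0.$$

By $C^1$ approximation on a cube containing $F(\Sigma)$, this holds for every smooth $\beta$. Stokes' theorem on $\Omega$ now gives $\partial Z=-F_\#[\partial\Omega]$. In particular $Z$ is an integral current.

Fix $\varepsilon'>0$. Attach a collar $\partial\Omega\times[0,1]$ to $\bar\Omega$, and call the result $\Omega'$. Extend $F$ over the collar by the straight homotopy to a polygonal approximation of $F|_{\partial\Omega}$ with no collapsed edge. For a fine enough approximation the homotopy has area less than $\varepsilon'$. Subtracting its current from $Z$ leaves an integral current with the polyhedral boundary $-F_\#[\partial\Omega']$. The deformation theorem then gives an integral polyhedral chain $Z'$ with

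$$\partial Z'=-F_\#[\partial\Omega'],\qquad \mathbf M(Z')\le\kappa_n\big(\mathbf M(Z)+\varepsilon'\big)+\varepsilon'.$$

Choose a triangulation in which both $Z'$ and the polygons $F(\partial\Omega')$ are simplicial, and subdivide $\partial\Omega'$ accordingly. For each triangle of multiplicity $\mu$ in $Z'$, take $|\mu|$ abstract copies with the corresponding orientation. Consider the edges of these copies together with the edges of $\partial\Omega'$. By the formula for $\partial Z'$, equally many of them lie over each edge of the triangulation in each of its two orientations. Glue them in oppositely oriented pairs, compatibly with the maps to $\mathbb R^n$.

Gluing all free edges in pairs produces a closed oriented surface, since the link of each resulting vertex is a circle. Let $Y$ be the component containing $\Omega$. It carries a Lipschitz extension $\hat F$ of $F|_\Omega$, whose area on $Y-\Omega$ is at most $\mathbf M(Z')+\varepsilon'$.

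We choose the complex structure as in Morrey's lemma on $\varepsilon$-conformal maps [15]. Let $g_0$ be a polyhedral metric on $Y$. Use a conformal metric on $\bar\Omega$, and on $Y-\bar\Omega$ use

$$g_t=\hat F^*g_{\rm eucl}+t\,g_0,\qquad t>0.$$

This measurable metric is uniformly comparable to $g_0$. By the measurable Riemann mapping theorem [16], it defines a complex structure on $Y$ that agrees with the given one on $\Omega$. The new charts are quasiconformal, so $\hat F$ remains in $H^1$.

Since $\hat F^*g_{\rm eucl}\le g_t$, the energy of $\hat F$ on $Y-\Omega$ is at most twice the $g_t$-area of that set. As $t\to0$, this area tends to the area of $\hat F$ on $Y-\Omega$. Taking $\varepsilon'$ and then $t$ small gives (8). ∎

In the second step, $K$ denotes an absolute constant whose value may change from line to line. Two elementary estimates are needed. First, an $H^1$ function on an annulus $r<|\zeta|<2r$ extends to the inner disc with energy at most $K$ times its energy on the annulus. Second, let $Q$ be a square of side $\delta$, and let $\bar w$ be the mean of $w\in H^1(Q)$ on a circle of radius $r$ inside the concentric square of side $\delta/2$. Then

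$$\int_Q|w-\bar w|^2\le K\delta^2\log(\delta/r)\,E_Q(w).\tag{9}$$

Indeed, integration along radii shows that the squared difference between $\bar w$ and the mean on the concentric circle of radius $\delta/4$ is at most $\frac1{2\pi}\log(\delta/4r)E_Q(w)$. The Poincaré and trace inequalities at scale $\delta$ then give (9).

**Lemma 3.** *Assume (M) and (S), and let $F$ be as in Lemma 2. For every regular region $\Omega_0$ and every $\varepsilon>0$, there is a closed Riemann surface $Y'$ containing $\Omega_0$ conformally, with the following properties.*

*(i) $F|_{\Omega_0}$ has an $H^1$ extension to $Y'$ whose energy on $Y'-\Omega_0$ is at most $(\kappa_n+2)E_{\Sigma-\Omega_0}(F)+2\varepsilon$.*

*(ii) For every $u\in H^1(Y')$ there is $w\in V$ with $w=u$ on $\Omega_0$ and $E_\Sigma(w)\le K\,E_{Y'}(u)$.*

*Proof.* Enlarge $\Omega_0$ to a regular region $\Omega$ so that $W=\bar\Omega-\Omega_0$ is conformally a finite union of cylinders $(\mathbb R/\mathbb Z)\times[0,h]$, with $1/h$ an integer. Apply Lemma 2 to $\Omega$, obtaining $Y$ and $\hat F$. Divide $W$ into squares $Q_1,\dots,Q_\ell$ of small side $\delta$, so that $\ell=O(\delta^{-2})$. Let $A_i$ be the disc of radius $\delta^2$ at the centre of $Q_i$.

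For $x\in\mathbb R^\ell$ define

$$N(x)=\inf\{E_{\Sigma-\Omega_0}(v):\ v\in V,\ v=x_i\text{ on }A_i\text{ for all }i\}.$$

This is a finite non-negative quadratic form, and it vanishes on constant vectors. Let $\mathbf 1_i$ be the unit vectors. Applying (M) to the absolute value gives $N(\mathbf 1_i+\mathbf 1_j)\le N(\mathbf 1_i-\mathbf 1_j)$ for $i\ne j$, so the off-diagonal coefficients of $N$ are non-positive. As in the finite theory of Beurling and Deny [17], $N$ is therefore the energy of a resistor network:

$$N(x)=\sum_{i<j}c_{ij}(x_i-x_j)^2,\qquad c_{ij}=c_{ji}\ge0,\qquad \sum_{j\ne i}c_{ij}=N(\mathbf 1_i)\le\frac{2\pi}{\log(1/2\delta)}.\tag{10}$$

The last bound comes from the logarithmic cutoff between the radii $\delta^2$ and $\delta/2$.

Inside each $A_i$ choose discs $B_{ij}$, $j\neq i$, of radius $\delta^4$, whose concentric doubles are disjoint and contained in $A_i$. There is room for these when $\delta$ is small. Whenever $c_{ij}>0$, remove $B_{ij}$ and $B_{ji}$ from $Y$ and sew in a cylinder of circumference $1$ and length $1/c_{ij}$, using the angular parameters and respecting orientations. The result is $Y'$.

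For (i), modify $F$ within the doubles of the discs $A_i$, by a cutoff, so that on $A_i$ it equals its value at the centre. The resulting map $F_\delta$ has components in $V$. Its gradient on $W$ is bounded independently of $\delta$, and it differs from $F$ on a set of area $O(\delta^2)$. Hence $E_\Sigma(F_\delta-F)\to0$.

Use $F_\delta$ on what remains of $\Omega$, use $\hat F$ on $Y-\Omega$, and interpolate linearly along each new cylinder. The total energy on the cylinders is the sum of the values of $N$ on the components of $(F_\delta|_{A_i})_i$. By the definition of $N$, this is at most $E_{\Sigma-\Omega_0}(F_\delta)$. Adding the energy on $W$ and the bound (8) gives (i) for small $\delta$.

For (ii), let $u$ be non-constant, the other case being trivial. Restrict $u$ to the part of $\Omega$ that remains in $Y'$, and extend it across the removed discs. This gives $\tilde u\in H^1(\Omega)$ with $E_\Omega(\tilde u)\le KE_{Y'}(u)$. Let $x_i$ and $y_{ij}$ be the means of $\tilde u$ on $\partial A_i$ and $\partial B_{ij}$.

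The energy of $u$ on the cylinder joining $B_{ij}$ to $B_{ji}$ is at least $c_{ij}(y_{ij}-y_{ji})^2$. Applying (9) to both circles gives

$$(y_{ij}-x_i)^2\le K\log(1/\delta)\,E_{Q_i}(\tilde u).$$

This logarithm is cancelled by the one in (10), so

$$N(x)\le3\sum_{i<j}c_{ij}(y_{ij}-y_{ji})^2+3\sum_i\sum_{j\ne i}c_{ij}(y_{ij}-x_i)^2\le K\,E_{Y'}(u).$$

Hence there is $v\in V$ with $v=x_i$ on each $A_i$ and $E_{\Sigma-\Omega_0}(v)\le KE_{Y'}(u)$. The difference $\tilde u-v$ has mean zero on each $\partial A_i$. Summing (9) over the squares gives

$$\int_W|\tilde u-v|^2\le K\delta^2\log(1/\delta)\,E_{Y'}(u).$$

Let $\eta$ equal $1$ on $\Omega_0$, vanish outside $\Omega$, and be linear across $W$. Then $w=v+\eta(\tilde u-v)$ lies in $V$, because the second term has compact support. It equals $u$ on $\Omega_0$, and

$$E_\Sigma(w)\le K\big(1+h^{-2}\delta^2\log(1/\delta)\big)E_{Y'}(u).$$

Taking $\delta^2\log(1/\delta)\le h^2$ proves (ii). ∎

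The proof of Theorem 1 can now be completed. Smooth functions are dense in $V$, since $V$ is the sum of $\mathcal D_0$ and a space of harmonic functions. By (M), the bounded functions $s\tanh(u/s)$ lie in $V$, and they tend to $u$ as $s\to\infty$. So $V$ has a dense sequence $u_1,u_2,\dots$ of bounded smooth functions.

For $m\ge2$ put $F_m=(u_1,\dots,u_m)$. Choose an exhaustion by regular regions $\Omega_m$ so large that

$$(\kappa_m+2)\,E_{\Sigma-\Omega_m}(F_m)\le1/m .$$

Let $\Sigma_m$ be the surface given by Lemma 3 for $F_m$, $\Omega_m$ and $\varepsilon=1/m$.

Fix $\sigma$ with compact support. By (i), for $m\ge k$ the function $u_k|_{\Omega_m}$ extends to $\Sigma_m$ with additional energy at most $3/m$. Inserting this extension in (1) gives

$$\liminf_m\|P_m\sigma\|^2\ge\sup_k\big[2(\sigma,du_k)-E_\Sigma(u_k)\big]=\|P\sigma\|^2 .\tag{11}$$

For the reverse inequality, write $P_m\sigma=dv_m$, so that $E_{\Sigma_m}(v_m)\le\|\sigma\|^2$. By (ii), there are $w_m\in V$ of bounded energy that agree with $v_m$ on $\Omega_m$. Along a subsequence realizing the upper limit, $dw_m$ converges weakly to $dw$ for some $w\in V$. For any compact set $B$ and all large $m$,

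$$\|P_m\sigma\|^2=2(\sigma,dv_m)-E_{\Sigma_m}(v_m)\le2(\sigma,dw_m)-E_B(w_m).$$

Use the weak lower semicontinuity of $E_B$, and then let $B$ exhaust $\Sigma$. This gives

$$\limsup_m\|P_m\sigma\|^2\le2(\sigma,dw)-E_\Sigma(w)\le\|P\sigma\|^2.\tag{12}$$

Thus (c) implies (a), and Theorem 1 is proved. ∎

Boundary conditions satisfying (M) and (S) exist on every surface. Both properties pass from a subspace containing the constants to its closure. For (S) this is immediate. For (M), if $u_k\to u$ in energy and locally in $L^2$, then $d(\chi\circ u_k)$ converges weakly to $d(\chi\circ u)$.

Given $u\in\mathcal D$, let $V_u$ be the closure of the space of functions $\chi\circ u+w$, with $\chi$ Lipschitz and $w\in H^1$ compactly supported. This space is stable under contractions. It satisfies (S), because $d(\chi_1\circ u)\wedge d(\chi_2\circ u)=0$ almost everywhere and the terms containing $w$ integrate to zero. The choice $u=0$ gives $\mathcal D_0$. Both properties also hold for the functions that are locally constant outside a compact set, whose closure allows an independent Dirichlet value on each boundary component.

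The Neumann condition always satisfies (M), and for it the space $L$ in Lemma 1 is the space $\Gamma_{he}$ of exact harmonic forms. Theorem 1 therefore gives the following.

**Corollary.** *On every Riemann surface, the Dirichlet state lies in $\mathcal U$. The Neumann state lies in $\mathcal U$ if and only if $\Gamma_{he}\perp*\Gamma_{he}$.*

The Neumann criterion fails if $\Sigma$ is the interior of a bordered surface with non-empty border, since one can choose $u,v$ supported near a point of the border with $\int u\,dv\ne0$ along it. It holds on all of $O_{HD}$, where $\Gamma_{he}=0$. It also holds on the infinite-genus surfaces with $\dim\Gamma_{he}=1$ [18], which lie outside $O_{HD}$. The class $O_{HD}$ is instead characterized by uniqueness of the limit.

**Theorem 2.** *For a Riemann surface with a coordinate disc, the following are equivalent.*

*(a) $\Sigma\in O_{HD}$.*

*(b) All boundary conditions give the same state.*

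*(c) The states of every closing sequence converge.*

*In this case every closing sequence converges to the unique boundary condition.*

*Proof.* The equivalence of (a) and (b) follows from Lemma 1.

Suppose that $\mathcal D_0=\mathcal D$, and take any closing sequence. Compactly supported functions extend to $\Sigma_m$ at no cost and are dense modulo constants, so (11) holds. The forms $dv_m|_{\Omega_m}$, extended by zero, are bounded in $\Gamma$. Any weak limit is exact, and so belongs to $d\mathcal D$. The argument for (12) then applies, and the sequence converges.

If $\Sigma\notin O_{HD}$, take a non-constant harmonic $u\in\mathcal D$. Then $V_u\ne\mathcal D_0$, so their states differ by Lemma 1. By Theorem 1, each is the limit of a closing sequence. Interlacing the two sequences gives a closing sequence whose states do not converge. ∎

The surface $\Sigma=\{|z|<R\}$ illustrates these results. The Dirichlet condition gives $T=-\Theta$ and the Neumann condition gives $T=\Theta$. The crosscap condition, $u(-z)=u(z)$ on $|z|=R$, gives the eigenvalue $(-1)^nR^{-2n}$ in degree $n$. In all three cases $T=T^+$, so only the Dirichlet state lies in $\mathcal U$. The last two examples satisfy (M) but not (S). The space $\mathcal D_0+\mathbb R\,\mathrm{Re}\,z$ satisfies (S) but not (M), so the two conditions are independent.

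The separation can be measured. Let $T'$ belong to a closed surface of genus $g$. By (6), $T'^+$ is non-positive and has rank at most $2g$. The map $T\mapsto T^+$ is an orthogonal projection for the Hilbert-Schmidt norm and a contraction for the operator norm. Hence

$$\|T'-\Theta\|_{HS}\ge\|\Theta\|_{HS},\qquad \|T'+\Theta\|\ge R^{-2g-2}.$$

The sphere with its standard disc has $T'=0$, so no closed surface is nearer than the sphere to the Neumann disc in this norm. The Dirichlet disc is a limit of closed surfaces, but only as the genus tends to infinity.

Equation (6) also settles, for the boundary conditions considered here, the suggestion in [4] that at infinite genus the state might factor into holomorphic and anti-holomorphic parts. Factorization means $T^+=0$. By Lemma 1 and (6), this forces $\Gamma=dV\oplus*dV$. A compactly supported closed form is orthogonal to $*dV$, so it would be exact. On a surface of positive genus, the forms dual to two curves crossing once have a non-zero intersection integral and are not exact. Factorization therefore occurs only on planar surfaces.

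These results concern rays and normalized correlation functions. They do not control determinants or the measure on moduli space, and so they do not decide the weight with which the boundaries of Green and Polchinski [6] enter string amplitudes. Nor do they classify limits in which the action acquires an additional boundary term. They do show that the distinction drawn in [4] between effectively closed surfaces and surfaces with Dirichlet boundaries is not a distinction between the closure of the finite-genus states and its complement, since both kinds of surface lie in that closure. For boundary conditions with the Markov property, membership is decided by the vanishing of $\int u\,dv$ at the ideal boundary.

&nbsp;
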